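\documentclass[onecolumn,amsmath,amssymb,prx,notitlepage]{revtex4-2}
\usepackage{amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem*{corollary}{Corollary}
\newcommand{\EJ}{E_\mathrm{J}}
\newcommand{\EC}{E_\mathrm{C}}
\newcommand{\EL}{E_\mathrm{L}}
\newcommand{\EJA}{E_\mathrm{JA}}
\newcommand{\ECA}{E_\mathrm{CA}}
\newcommand{\mA}{m_\mathrm{A}}
\newcommand{\mb}{m_\mathrm{b}}
\newcommand{\op}{\omega_\mathrm{p}}
\newcommand{\eps}{\epsilon_\mathrm{ps}}
\newcommand{\pe}{\varphi_\mathrm{ext}}
\newcommand{\Hl}{H_\mathrm{lin}}
\newcommand{\hl}{h_\mathrm{lin}}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cN}{\mathcal N}

\begin{document}
\title{Asymptotically Exact Dephasing Rate of Fluxonium from Coherent Quantum Phase Slips}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Phase slips in the Josephson-junction array of a fluxonium qubit make its frequency depend on the offset charges of the array islands. The resulting dephasing is usually estimated by multiplying the phase-slip energy of an isolated junction by an overlap of qubit wavefunctions displaced by $2\pi$. Recent lattice simulations deviate from this estimate. We determine the charge dispersion of the full $N$-junction circuit as $N\to\infty$ at fixed qubit parameters and array plasma frequency $\op$, which is the scaling followed in experiments. We prove an error bound that is uniform over all offset charges and allows arbitrary stray capacitances of bounded total size. The usual estimate is not the limit: the overlap must be replaced by the amplitude for the qubit to survive a flux pulse in imaginary time. Without ground capacitance we obtain this amplitude in closed form, up to a bounded remainder. Its main effect is to multiply the rate by $\exp[(14\zeta(3)-4)\EL/\hbar\op]$. Perturbative calculations give a further factor $1/e$ when the array is characterized by its measured inductance, and a position-dependent suppression from ground capacitance. For the six qubits of Randeria \emph{et al.}, the corrected rate is about half of that calculated from the same inputs.
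\end{abstract}
\maketitle

\section{Introduction}

Many superconducting qubits rely on a superinductor, most often built from an array of about a hundred Josephson junctions (JJs)~\cite{masluk}. In fluxonium~\cite{manu09}, such an array shunts a single small junction. An ideal inductor would remove all dependence of the spectrum on static offset charge. An array does so only approximately, because the phase across any of its junctions can slip by $2\pi$. These coherent quantum phase slips (CQPS) interfere with Aharonov--Casher phases set by the island charges~\cite{mlg}, so charge noise dephases the qubit.

The standard theory of this effect is due to Manucharyan \emph{et al.}~\cite{manu12}. It treats a slip as an instantaneous displacement of the qubit wavefunction, occurring with the amplitude of an isolated junction. Randeria \emph{et al.}~\cite{randeria} tested it on six qubits of different array impedance and reproduced dephasing rates spanning nearly two orders of magnitude, with the specific capacitance of the junctions as a fit parameter. The full circuit has been studied with a Gaussian tight-binding ansatz~\cite{mizel} and with tensor networks~\cite{dipaolo,rui}. Most recently, lattice Monte Carlo calculations by Lin \emph{et al.}~\cite{lin} found deviations from the standard rate, used them to formulate a modified prediction, and showed that ground capacitance reduces the dephasing.

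Related corrections are known for rings without a qubit degree of freedom. There, instanton calculations show that finite size enhances the slip amplitude~\cite{rastelli} and that plasma modes suppress it~\cite{hekking,rastelli,svetogorov}. Those calculations concern tunneling between two classical current states. Fluxonium also contains a light, strongly nonlinear junction, and its dephasing involves an excited state. To our knowledge, its dephasing rate has not been derived from the circuit Hamiltonian with a controlled error.

In this work, we give such a derivation. We prove an asymptotic formula for the charge dispersion of both qubit levels, valid at any external flux and with the small junction treated exactly. The formula differs from the standard one by a factor that does not tend to one as the array impedance is lowered. We then express the result through measured quantities, include ground capacitance, and apply it to the devices of Ref.~\cite{randeria}.

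\section{Theory of CQPS Dephasing in the Full Circuit}
\label{sec:theory}

We discuss (A) the standard estimate, (B) the circuit and its low-impedance limit, (C) the amplitude of a phase slip, and (D) the dephasing rate. Proofs are given in Appendices~\ref{app:proof} and~\ref{app:closed}. We set $\hbar=1$.

\subsection{The standard estimate}

An isolated array junction with energies $\EJA$ and $\ECA$ has plasma frequency $\op=\sqrt{8\EJA\ECA}$ and phase-slip energy~\cite{mlg,koch}
\begin{equation}
\eps=\sqrt{8/\pi}\;\op\sqrt{x}\,e^{-x},\qquad x=\sqrt{8\EJA/\ECA}=\frac{4}{\pi z_\mathrm{A}},
\label{eq:eps}
\end{equation}
where $z_\mathrm{A}$ is its reduced impedance. Let $\psi_\alpha$ be the real eigenfunctions of the single-mode Hamiltonian
\begin{equation}
H_\mathrm{f}=4\EC n^2+\tfrac12\EL\varphi^2-\EJ\cos(\varphi-\pe),
\end{equation}
and define
\begin{equation}
O_\alpha(a)=\int d\varphi\,\psi_\alpha(\varphi)\psi_\alpha(\varphi-a),\qquad \mathcal F_{01}=O_1(2\pi)-O_0(2\pi).
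\end{equation}
The standard theory~\cite{manu12,randeria} predicts a Ramsey envelope $e^{-(\Gamma_\mathrm{std}t)^2}$ with
\begin{equation}
\Gamma_\mathrm{std}=\tfrac12\sqrt N\,\eps\,|\mathcal F_{01}|.
\label{eq:std}
\end{equation}
The prefactor $\tfrac12$ becomes $\pi$ when $\eps$ is quoted as an ordinary frequency.

\subsection{The array circuit}

In terms of the phases $\theta_1,\dots,\theta_N$ across the array junctions and $n_k=-i\partial/\partial\theta_k$, the Hamiltonian is~\cite{ferguson,viola}
\begin{equation}
H=\tfrac12\,n^T\mathsf M^{-1}n+\EJA\sum_{k}(1-\cos\theta_k)-\EJ\cos\Big(\sum_k\theta_k-\pe\Big).
\label{eq:H}
\end{equation}
The accumulated offset charges $\eta_k$ enter through the boundary conditions: $\Psi$ acquires a factor $e^{2\pi i\eta_k}$ when $\theta_k\to\theta_k+2\pi$. The capacitance matrix, in units of $(2e)^2$, is
\begin{equation}
\mathsf M=\mA\mathsf I+\mathsf B,\qquad \mA=1/(8\ECA).
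\end{equation}
The positive semidefinite matrix $\mathsf B$ contains every capacitance other than those of the array junctions. Without ground capacitance, all its entries equal the capacitance $\mb$ across the small junction.

In Ref.~\cite{randeria} the impedance was lowered by increasing the junction area and $N$ together, at fixed critical current density and specific capacitance. We therefore take
\begin{equation}
N\to\infty,\qquad \EJA=N\EL,\qquad \mA=N\EL/\op^2,\qquad \mathsf B_{kk}\le B_*,
\label{eq:limit}
\end{equation}
with $\EJ$, $\EL$, $\op$ and $B_*$ fixed. The last condition holds whenever the total of all other capacitances stays bounded. A slip lasts a time of order $1/\op$ and changes the inductive energy by an amount of order $\EL$. The product of the two,
\begin{equation}
g=\EL/\op=x/(8N),
\end{equation}
stays fixed in this limit. A slip therefore never becomes instantaneous.

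Let $\Hl$ be the Hamiltonian on $\mathbb R^N$ obtained by replacing each $1-\cos\theta_k$ in Eq.~\eqref{eq:H} with $\theta_k^2/2$. We assume that its qubit levels are isolated and lie below the plasma frequency. Precisely, there are constants $\Delta>0$ and $\nu<1$ such that its three lowest levels obey
\begin{equation}
\Delta\le\cE^\mathrm{lin}_1-\cE^\mathrm{lin}_0\le\nu\op-\Delta,\qquad \cE^\mathrm{lin}_2-\cE^\mathrm{lin}_1\ge\Delta.
\label{eq:gap}
\end{equation}
Without ground capacitance, this only requires the qubit frequency to be below $\op$.

\subsection{A phase slip as a flux pulse}

Choose a junction $j$ and write $\theta=\theta_j$. Primes denote vectors and matrices with the index $j$ removed, and $\mathsf B_j'$ is column $j$ of $\mathsf B$ without its diagonal entry. Define
\begin{equation}
b=\mathsf M'^{-1}\mathsf B'_j,\qquad M=\mathsf M_{jj}-b\cdot\mathsf B_j',\qquad \Omega=\sqrt{\EJA/M},\qquad \cD=\partial_\theta-i\,b\cdot n'.
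\end{equation}
Completing the square in the kinetic energy gives the exact decomposition
\begin{equation}
H=-\frac{\cD^2}{2M}+\EJA(1-\cos\theta)+h(\theta).
\label{eq:split}
\end{equation}
Here $h(\theta)$ is Eq.~\eqref{eq:H} for the other $N-1$ junctions, with capacitance matrix $\mathsf M'$ and flux $\pe-\theta$. Let $\hl(\theta)$ be its linearization, and let $e_\alpha$ and $\psi_\alpha$ now denote the eigenvalues and real normalized eigenvectors of $\hl(0)$. Define $u_\alpha(\theta)$ by
\begin{equation}
2\Omega\sin(\theta/2)\,\cD u_\alpha+[\hl(\theta)-e_\alpha]\,u_\alpha=0,\qquad u_\alpha=\psi_\alpha+O(\theta)\ \text{ as }\theta\to0.
\label{eq:transport}
\end{equation}
Along the instanton $\theta(\tau)=\pm4\arctan e^{\Omega\tau}$, this is the imaginary-time Schr\"odinger equation for the rest of the circuit. The slip amplitude joins the two halves of the instanton at the top of the barrier:
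\begin{equation}
A_{\alpha j}=\epsilon(M)\,\langle u_\alpha(\pi)|u_\alpha(-\pi)\rangle,\qquad
\epsilon(M)=8\Omega\sqrt{M\Omega/\pi}\;e^{-8M\Omega}.
\label{eq:A}
\end{equation}
It is real, and $\epsilon(\mA)=\eps$.

\begin{theorem}
\label{thm:main}
Assume Eqs.~\eqref{eq:limit} and~\eqref{eq:gap}, and let $\sigma=(1-\nu)/2$. For large $N$, the two lowest eigenvalues $\cE_0,\cE_1$ of $H$ satisfy
\begin{equation}
\left|\frac{\partial\cE_\alpha}{\partial\eta_j}-2\pi A_{\alpha j}\sin2\pi\eta_j\right|\le C\,N^{-\sigma}\eps
\label{eq:main}
\end{equation}
for every $j$ and every configuration of offset charges. The constant $C$ depends only on $\EJ,\EL,\op,B_*,\Delta$ and $\nu$.
\end{theorem}

Each junction thus contributes $-A_{\alpha j}\cos2\pi\eta_j$ to level $\alpha$. The error is small compared with $\eps$, which is itself exponentially small in $N$. Because the bound holds for every configuration, it also fixes the frequency jump caused by a single quasiparticle crossing junction $j$, which shifts $\eta_j$ by $1/2$.

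\subsection{Fluxonium dephasing from CQPS}

As in Ref.~\cite{randeria}, we take the offset charges to be quasi-static, independent and uniformly distributed.

\begin{corollary}
For $t$ at most a fixed multiple of $1/(\sqrt N\eps)$, the Ramsey envelope is $e^{-(\Gamma t)^2}+O(N^{-\sigma})$, where
\begin{equation}
\Gamma^2=\tfrac14\sum_{j=1}^N(A_{1j}-A_{0j})^2.
\label{eq:Gamma}
\end{equation}
\end{corollary}

Without ground capacitance the amplitudes do not depend on $j$, and they can be evaluated. The qubit charging energy is then given by $1/(8\EC)=\mb+\EL/\op^2$. Define
\begin{equation}
\rho=8\EC\EL/\op^2\le1,\qquad \kappa=14\zeta(3)-4\approx12.83.
\end{equation}

\begin{theorem}
\label{thm:closed}
Let $\mathsf B_{kl}=\mb$, and let the qubit frequency of $H_\mathrm{f}$ be below $\op$. For all $\EJ$ and $\pe$, and $\alpha=0,1$,
\begin{equation}
\lim_{N\to\infty}A_{\alpha j}/\eps=e^{\Lambda}\,[\,O_\alpha(a)+r_\alpha\,].
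\label{eq:closed}
\end{equation}
The numbers $\Lambda$ and $a$ depend only on $g$ and $\rho$ and are given explicitly by Eqs.~\eqref{eq:D}, \eqref{eq:Lam1} and~\eqref{eq:Lam2}. They and the remainder obey
\begin{equation}
0\le\Lambda-\kappa g\le6g\rho,\qquad 0\le a-2\pi\le\tfrac83\rho,\qquad |r_\alpha|\le e^{4\rho\EJ/3\op}-1.
\label{eq:bounds}
\end{equation}
\end{theorem}

In typical devices $\rho$ is a few percent or less, and the limiting rate is
\begin{equation}
\Gamma\simeq\tfrac12\sqrt N\,\eps\,e^{\kappa\EL/\op}\,|\mathcal F_{01}|.
\label{eq:rate}
\end{equation}
The origin of the new factor is clearest at half flux. There a slip reverses the circulating current, which passes through zero on the way. The inductive energy released in the meantime lowers the action by $14\zeta(3)g$, while charging the other junctions raises it by $4g$. This first-order shift of the classical action is the finite-size enhancement known from rings~\cite{rastelli}. Theorem~\ref{thm:closed} shows that the same factor applies to both quantum states at every flux, and bounds everything else.

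A solvable case provides a check. For $\mb=\EJ=0$ the junctions are independent. The ground state then has $A_0/\eps=1$. The symmetric one-plasmon state has $A_1/\eps=1-4x/N=1-32g$, since the first excited band of a junction has $-4x$ times the dispersion of the lowest band~\cite{koch}. This case has $\rho=1$ and lies on the boundary of our assumption. Nevertheless, Appendix~\ref{app:closed} gives $a=8$, $\Lambda=16g$ and $r_\alpha=0$, and Eq.~\eqref{eq:closed} reproduces both values exactly. The standard theory gives $e^{-\pi^2g}$ and $(1-2\pi^2g)e^{-\pi^2g}$.

\section{Application to Devices}
\label{sec:devices}

Two further steps connect the theorems to measured circuits. Both are leading-order perturbative calculations, for which we do not prove error bounds.

\subsection{The measured inductive energy}

Zero-point motion softens the array junctions~\cite{dipaolo}, so spectroscopy does not return $\EJA/N$. Write $\theta_k=\varphi/N+\xi_k$ with $\sum_k\xi_k=0$. To leading order, the array modes give $\langle\xi_k^2\rangle=\op/(2\EJA)$. Averaging the quartic term $-\EJA\sum_k\theta_k^4/24$ over these modes adds $-\op\varphi^2/(8N)$ to the qubit potential. The remaining terms affect the qubit transitions at order $N^{-2}$. The measured inductive energy is therefore
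\begin{equation}
\tilde E_\mathrm{L}=\frac{\EJA-\op/4}{N}+O(N^{-2}).
\end{equation}
This small shift matters in the exponent of Eq.~\eqref{eq:eps}. If the junction capacitance is given and $\EJA$ is inferred as $N\tilde E_\mathrm{L}$, the inferred exponent is
\begin{equation}
\tilde x=\sqrt{8N\tilde E_\mathrm{L}/\ECA}=x\sqrt{1-2/x+O(N^{-2})}=x-1+O(N^{-1}).
\end{equation}
The inferred phase-slip energy is thus too large by a factor $e$, however large $N$ is. Let $\tilde\Gamma_\mathrm{std}$ be Eq.~\eqref{eq:std} evaluated in this way. Then
\begin{equation}
\Gamma/\tilde\Gamma_\mathrm{std}\simeq e^{\kappa g-1}.
\label{eq:ratio}
\end{equation}

\subsection{Capacitance to ground}

Theorem~\ref{thm:main} includes ground capacitance, but its evaluation then involves the array modes. Let each island have capacitance $C_\mathrm{g}$ to ground, and let $C_\mathrm{A}$ be the capacitance of an array junction. Let the two qubit pads together have capacitance $pNC_\mathrm{g}$ to ground, so that $p=\infty$ describes a grounded qubit. Set $\lambda^2=N^2C_\mathrm{g}/C_\mathrm{A}$ and $y=j/N-1/2$. To leading order in $\rho$ at fixed $\lambda$, Appendix~\ref{app:ground} gives
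\begin{align}
A_{\alpha j}&\simeq\eps\,e^{\kappa g-S(y)}\,O_\alpha(2\pi),\label{eq:Ag}\\
S(y)&=\pi g\lambda^2\int_{-\infty}^{\infty}\frac{d\omega}{\cosh^2(\pi\omega/2)}\,\frac{k(q,y)-1}{q^2},\qquad q=\frac{\lambda|\omega|}{\sqrt{1+\omega^2}},\label{eq:S}\\
k(q,y)&=\frac q2\coth\frac q2+\frac{p\,q^2\sinh^2(qy)}{2\sinh(q/2)\,[\,2\sinh(q/2)+pq\cosh(q/2)\,]}.\label{eq:k}
\end{align}
Equation~\eqref{eq:rate} is then multiplied by $[\int_{-1/2}^{1/2}e^{-2S(y)}dy]^{1/2}$. Moreover,
\begin{equation}
0\le S(y)\le4g\lambda^2\left[\frac1{12}+\frac{p}{1+p}\,y^2\right],
\label{eq:Sbound}
\end{equation}
and the upper bound is attained to leading order in $\lambda^2$. Ground capacitance therefore reduces the rate, as observed in Ref.~\cite{lin}. The reduction is strongest for the junctions next to the pads.

\subsection{Measured devices}

Table~\ref{tab:devices} evaluates these expressions for the qubits of Ref.~\cite{randeria}. We use the reported Hamiltonian parameters, junction dimensions and specific capacitance $c_\mathrm{s}=49$~fF/$\mu$m$^2$. The impedances tabulated in that work equal $4/(\pi\tilde x)$, so Eq.~\eqref{eq:ratio} is the relevant comparison.

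\begin{table}[h]
\begin{tabular}{c||c|c|c|c|c|c}
 & Q1 & Q2 & Q3 & Q4 & Q5 & Q6\\ \hline
$N$ & 85 & 89 & 95 & 99 & 103 & 139\\
$\tilde x$ & 12.6 & 13.5 & 14.3 & 15.3 & 16.2 & 22.5\\
$\op/2\pi$ (GHz) & 13.5 & 13.7 & 13.8 & 14.0 & 14.2 & 14.8\\
$g$ & 0.0186 & 0.0190 & 0.0188 & 0.0193 & 0.0197 & 0.0202\\
$e^{\kappa g}$ & 1.27 & 1.28 & 1.27 & 1.28 & 1.29 & 1.30\\
$\Gamma/\tilde\Gamma_\mathrm{std}$ & 0.47 & 0.47 & 0.47 & 0.47 & 0.47 & 0.48
\end{tabular}
\caption{Corrections to the CQPS dephasing rate for the devices of Ref.~\cite{randeria}, from Eq.~\eqref{eq:ratio} and without ground capacitance.}
\label{tab:devices}
\end{table}

For all six qubits $\rho<0.016$. Equation~\eqref{eq:bounds} then gives $|r_\alpha|<0.005$ and $\Lambda-\kappa g<0.002$, and places $a$ within $0.7\%$ of $2\pi$. Corrections from finite $N$ are likely larger. For scale, the next term for an isolated junction multiplies $\eps$ by $1-7/(8x)$~\cite{dlmf}, a change of about $7\%$ for Q1.

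The correction is nearly the same for all the qubits, so a fit with free $c_\mathrm{s}$ absorbs it. Under $c_\mathrm{s}\to w^2c_\mathrm{s}$, we have $\tilde x\to w\tilde x$ and $\op\to\op/w$. The corrected rate matches the one calculated in Ref.~\cite{randeria} when
\begin{equation}
(1-w)\tilde x-\tfrac12\ln w+w\kappa g=1.
\end{equation}
This gives $c_\mathrm{s}=43.4$~fF/$\mu$m$^2$ for Q1 and $44.7$~fF/$\mu$m$^2$ for Q5. The inferred value thus moves to about $44$~fF/$\mu$m$^2$, outside the range $49\pm2$ used in that work. Ground capacitance would lower it further. For example, an assumed $C_\mathrm{g}=0.05$~fF in Q1 gives $S\lesssim0.12$ at the center of the array and $S\lesssim0.5$ at its ends.

\section{Outlook}

\subsection{Design considerations}

The correction to apply depends on how the array is specified. If the bare junction parameters are known, Eq.~\eqref{eq:rate} applies, and the standard formula is optimistic. Since $x=8gN$, the exponent is that of an array with $\kappa/8\approx1.6$ fewer junctions. The effect grows with $\EL$. For $\EL/2\pi=1$~GHz and $\op/2\pi=15$~GHz, the rate is about $2.4$ times the standard value.

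If the array is instead specified by its measured inductance and its junction capacitance, Eq.~\eqref{eq:ratio} applies. The standard formula is then pessimistic for $g<1/\kappa\approx0.078$ and optimistic above this value. An independent measurement of the junction capacitance would turn Eq.~\eqref{eq:ratio} into a parameter-free test.

\subsection{Conclusions}

We have derived the CQPS dephasing rate from the many-junction Hamiltonian, with an error that provably vanishes in the low-impedance limit. The derivation confirms the cosine dependence on offset charge and the Gaussian Ramsey decay. It also shows that the standard amplitude misses a finite factor, and it determines that factor.

Several limitations remain. We have not tracked the constant in Theorem~\ref{thm:main}, so it gives no numerical error bar at $N\approx100$. The junctions are assumed identical and sinusoidal, although higher Josephson harmonics~\cite{willsch} would change the exponent $x$. We have performed no simulations, and we have not compared our formulas quantitatively with the data or the modified prediction of Ref.~\cite{lin}. Such a comparison would measure the finite-$N$ corrections.

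\appendix

\section{Proof of Theorem~\ref{thm:main}}
\label{app:proof}

We construct an approximate eigenstate, show that it is accurate under the barrier of junction $j$, and evaluate the current there. Reading a tunneling amplitude from a current under the barrier goes back to Herring~\cite{herring}, and the use of weighted WKB estimates follows the approach of Ref.~\cite{hs}. The additional task here is to keep every estimate uniform in the number of junctions.

Constants $c,C>0$ are independent of $N$, $j$, $\eta$ and $\pe$. From $|\mathsf B_{kl}|\le B_*$ we have
\begin{equation}
0\le M-\mA\le B_*,\qquad |b|\le CN^{-1/2},\qquad \Omega=\op+O(1/N),\qquad c\le\epsilon(M)/\eps\le C.
\end{equation}
Write $\mathsf M^{-1}=(\mathsf I-\mathsf Q)/\mA$ with $\mathsf Q=\mathsf B(\mA+\mathsf B)^{-1}$. Since $\operatorname{tr}\mathsf B/\mA\le C$, we have $\operatorname{tr}\mathsf Q\le C$ and $0\le\mathsf Q\le1-c$. The same holds for $\mathsf M'$.

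Let $\cN_k$ be the number operator of the oscillator $n_k^2/2\mA+\EJA\theta_k^2/2$, and let $\Pi_k$ project on its ground state. Set $\cN=1+\sum_k\cN_k$ and $\|f\|_p=\|\cN^pf\|$. Define $U_k=\EJA(1-\cos\theta_k-\theta_k^2/2)$, so that $|U_k|\le\EJA\theta_k^4/24$. Its mean in the oscillator ground state is $\bar U=O(1/N)$.

\subsection{The low-lying spectrum}

\begin{lemma}
\label{lem:spec}
The three lowest eigenvalues of $H$ equal those of $\Hl+N\bar U$ up to $O(N^{-1/2})$. The same holds for $h(0)$ and $\hl(0)+(N-1)\bar U$.
\end{lemma}

\begin{proof}
The two cases have the same proof, so we treat $H$.

\emph{Lower bound.} Let $\chi>0$ be the periodic ground state of one array junction, with potential $V=\EJA(1-\cos\theta)$ and energy $\varepsilon_0=\op/2+O(1/N)$. Put $w=-\chi'/\chi$, so that $w'=w^2-2\mA(V-\varepsilon_0)$. At a maximum of $w'$ we have $w''=0$ and $0\ge w'''=2w'^2-2\mA V''$. Hence $w'\le\mA\op$ everywhere.

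With $\ell_k=\partial_k+w(\theta_k)$, the Hamiltonian of junction $k$ minus $\varepsilon_0$ is $K_k=\ell_k^\dagger\ell_k/2\mA$. Moreover,
\begin{equation}
\sum_{k,l}\mathsf Q_{kl}\,\ell_k^\dagger\ell_l=n^T\mathsf Qn+w^T\mathsf Qw-\sum_k\mathsf Q_{kk}\,w'(\theta_k).
\end{equation}
Therefore $n^T\mathsf Qn/2\mA\le(1-c)\sum_kK_k+C$. The same argument applies to $\Hl$ with $w=\mA\op\theta$. We obtain
\begin{equation}
H-N\varepsilon_0\ge c\sum_kK_k-C,\qquad c\,\cN-C\le\Hl-N\op/2\le C\cN.
\label{eq:coercive}
\end{equation}

\emph{Localization.} Let $d=N^{-1/4}$, and let $P_k(s)$ be the probability that $|\theta_k|>s$ in a normalized state $\Psi$. Take a smooth function $f(\theta_k)$ that rises from $0$ at $|\theta_k|=s/2$ to $1$ at $|\theta_k|=s$, where $s$ is $d/2$ or $d/4$. On its support, $V-\varepsilon_0\ge c\sqrt N$. Thus
\begin{equation}
c\sqrt N\,P_k(s)\le\frac{\|\ell_kf\Psi\|^2}{2\mA}\le2\langle K_k\rangle+CN^{-1/2}P_k(s/2).
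\end{equation}
Using this twice gives $P_k(d/2)\le CN^{-1/2}\langle K_k\rangle+CN^{-2}$. By Eq.~\eqref{eq:coercive}, $\sum_kP_k(d/2)\le CN^{-1/2}$ for every state of energy at most $N\varepsilon_0+C$.

Choose smooth $\xi_0,\xi_1$ with $\xi_0^2+\xi_1^2=1$, where $\xi_0=1$ for $|\theta|\le d/2$ and $\xi_0=0$ for $|\theta|\ge d$. Apply the IMS localization formula~\cite{cfks} to the partition $\prod_k\xi_{i_k}(\theta_k)$, $i_k\in\{0,1\}$. Mixed derivatives cancel because $\xi_0\xi_0'+\xi_1\xi_1'=0$, so the localization error is at most $C(\mA d^2)^{-1}\sum_kP_k(d/2)=O(1/N)$. Put $\Xi=\prod_k\xi_0(\theta_k)$. Multiplying a low-energy state by $\Xi$ changes its squared norm by $O(N^{-1/2})$. By Eq.~\eqref{eq:coercive}, the discarded pieces have energy at least $N\varepsilon_0-C$, so the energy rises by at most $O(N^{-1/2})$. By the min--max principle, all eigenvalues below $N\varepsilon_0+C$ are within $O(N^{-1/2})$ of the Dirichlet eigenvalues on the cube $|\theta_k|\le d$. The same is true for $\Hl$.

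\emph{Comparison on the cube.} There $H=\Hl+\sum_kU_k$, and we may truncate $U_k$ to $|\theta_k|\le d$. This changes $\bar U$ by an exponentially small amount. The truncated operator obeys $|U_k|\le Cd^2(\cN_k+1)$ as a form, and $\|(U_k-\bar U)\Pi_k\|\le C/N$. Splitting the state with $\Pi_k$ gives
\begin{equation}
\Big|\sum_k\langle U_k-\bar U\rangle\Big|\le Cd^2\langle\cN\rangle+\frac CN\sum_k\langle\cN_k\rangle^{1/2}\le CN^{-1/2}\langle\cN\rangle.
\end{equation}
With Eq.~\eqref{eq:coercive}, the three lowest Dirichlet eigenvalues of $H$ and $\Hl+N\bar U$ agree to $O(N^{-1/2})$ and lie below $N\varepsilon_0+C$. This proves the lemma.
\end{proof}

The linearized form of Eq.~\eqref{eq:split} differs from $n_j^2/2M+\EJA\theta^2/2+\hl(0)$ by a form bounded by $CN^{-1/2}\cN$. The three lowest levels of $\Hl$ are therefore within $O(N^{-1/2})$ of the three lowest numbers $e_\beta+(l+\frac12)\Omega$, $l=0,1,\dots$. By Eq.~\eqref{eq:gap} and Lemma~\ref{lem:spec}, the levels $\cE_0,\cE_1$ are simple and isolated by gaps of at least $\Delta-o(1)$. They satisfy
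\begin{equation}
\cE_\alpha=\cE^0_\alpha+O(N^{-1/2}),\qquad \cE_\alpha^0=e_\alpha+\Omega/2+(N-1)\bar U,\qquad e_\alpha-e_0\le\nu\Omega-\Delta/2.
\label{eq:levels}
\end{equation}
We now fix $\alpha\in\{0,1\}$ and write $u=u_\alpha$.

\subsection{The transport equation}

\begin{lemma}
\label{lem:transport}
Equation~\eqref{eq:transport} has a unique solution. For every $p$, the norms $\|u\|_p$, $\|\cD u\|_p$ and $\|\cD^2u\|_p$ are bounded on $|\theta|\le3\pi/2$, uniformly in $N$.
\end{lemma}

\begin{proof}
Call $X=\sum_k(s_k\sqrt N\theta_k+t_kn_k/\sqrt N)$ a quadrature if $\sum_k(s_k^2+t_k^2)\le C$. It is a field operator of a single bosonic mode with bounded coefficient. Hence $\|Xf\|_p\le C_p\|f\|_{p+1/2}$ and $\|e^{iX}f\|_p\le C_p\|f\|_p$, in any number of dimensions.

Both $\sum_k\theta_k$ and $b\cdot n'$ are quadratures. Also, $n'^T\mathsf Qn'/\mA$ is a sum of squared quadratures with weights of bounded total. It follows that $\|[\cN^p,\hl]f\|\le C_p\|f\|_p$, and likewise for $b\cdot n'$. Combining this with Eq.~\eqref{eq:coercive} and interpolating between norms gives
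\begin{equation}
\operatorname{Re}\langle\cN^pf|\cN^p(\hl(\theta)-e_\alpha)f\rangle\ge c\|f\|_{p+1/2}^2-C_p\|f\|^2.
\label{eq:garding}
\end{equation}
This inequality converts bounds in the ordinary norm into bounds in every $\|\cdot\|_p$. It applies to eigenvectors, to resolvents, and to imaginary-time evolution.

Write $u=\psi_\alpha+\theta u_1+\theta^2u_2+u_3(\theta)$. Matching powers of $\theta$ determines $u_l$, $l=1,2$, by inverting $l\Omega+\hl(0)-e_\alpha$. By Eq.~\eqref{eq:levels}, this operator is at least $c$. The remainder $u_3$ obeys Eq.~\eqref{eq:transport} with a source of order $\theta^3$.

Substitute $\theta=\pm4\arctan e^{\Omega\tau}$. We have $\hl(\theta)\ge e_0-\EJ|\theta|$, and $|\theta|$ is integrable at $\tau=-\infty$. The term containing $b\cdot n'$ is anti-Hermitian. The propagator from $\tau'$ to $\tau$ thus has norm at most $Ce^{\nu\Omega(\tau-\tau')}$. Since $\nu<1$, a solution of order $\theta$ with no source must vanish, which gives uniqueness. Duhamel's formula gives $u_3=O(\theta^3)$, and Eq.~\eqref{eq:garding} extends this to all norms. The equation itself then gives $\cD u_3=O(\theta^2)$ and $\cD^2u_3=O(\theta)$.
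\end{proof}

\subsection{An approximate eigenstate}

We first bound the nonlinearity of the other junctions:
\begin{equation}
\Big\|\sum_{k\ne j}(U_k-\bar U)f\Big\|\le CN^{-1/2}\|f\|_2.
\label{eq:nonlin}
\end{equation}
To see this, split $f$ with $\Pi_k$ in each term. The terms containing $1-\Pi_k$ sum to at most $(C/N)\sum_k\|\cN_k^2f\|\le CN^{-1/2}\|f\|_2$. The remaining vectors $f_k=(U_k-\bar U)\Pi_kf$ have norm at most $C\|f\|/N$ and satisfy $\Pi_kf_k=0$. For $k\ne l$ we therefore have $|\langle f_k|f_l\rangle|\le CN^{-2}\|(1-\Pi_k)f\|\,\|(1-\Pi_l)f\|$. Summing over $k$ and $l$ proves Eq.~\eqref{eq:nonlin}.

Multiply $u$ by the cutoff $\Xi$ in the variables $\theta_k$, $k\ne j$, and call the result $\tilde u$. It is supported in a single cell, so it extends to a state with any offsets $\eta_k$. By Lemma~\ref{lem:transport}, the errors caused by this cutoff are smaller than any power of $1/N$.

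Put $v=2\Omega\sin(\theta/2)$ and $\mu=1/\cos(\theta/4)$, and define the WKB function
\begin{equation}
\chi_0(\theta)=(M\Omega/\pi)^{1/4}\,\mu(\theta)\,e^{-8M\Omega\sin^2(\theta/4)}.
\end{equation}
Direct differentiation gives, for any $f(\theta)$,
\begin{equation}
\Big[-\frac{\cD^2}{2M}+V-\frac\Omega2\Big]\chi_0f=\chi_0\Big[v\,\cD f-\frac{\cD^2(\mu f)}{2M\mu}\Big].
\label{eq:wkb}
\end{equation}
Let $\vartheta(\theta)$ be a fixed smooth cutoff, equal to $1$ for $|\theta|\le5\pi/4$ and to $0$ for $|\theta|\ge3\pi/2$. Define
\begin{equation}
\Phi(\theta)=\sum_{l\in\mathbb Z}e^{2\pi il\eta_j}(\vartheta\chi_0\tilde u)(\theta-2\pi l),\qquad W(\theta)=\sum_{l\in\mathbb Z}(\vartheta\chi_0)(\theta-2\pi l).
\end{equation}
The state $\Phi$ obeys all the boundary conditions and has norm $1+O(N^{-1/2})$. Terms with derivatives of $\vartheta$ are exponentially small compared with $W$, because the neighboring term of the sum dominates where they occur. Equations~\eqref{eq:transport}, \eqref{eq:nonlin} and~\eqref{eq:wkb} now give
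\begin{equation}
\|(H-\cE_\alpha^0)\Phi(\theta)\|\le CN^{-1/2}W(\theta).
\end{equation}
Here and below, norms at fixed $\theta$ are taken over the other phases.

Let $\Psi$ be the exact normalized eigenstate and $Z=\Psi-\Phi$. Since $\cE_\alpha$ is isolated, the phase of $\Psi$ can be chosen so that
\begin{equation}
\int_0^{2\pi}\|Z\|^2d\theta\le C/N,\qquad \|(H-\cE_\alpha)Z(\theta)\|\le CN^{-1/2}W(\theta).
\label{eq:Z}
\end{equation}

\subsection{Accuracy under the barrier}

Let $z(\theta)=\|Z(\theta)\|$. Wherever $z>0$, we have $z''\ge\operatorname{Re}\langle Z|\cD^2Z\rangle/z$. Also, $\|h(\theta)-h(0)\|\le\EJ|v|/\Omega$. Lemma~\ref{lem:spec} and Eqs.~\eqref{eq:levels} and~\eqref{eq:Z} then give, for large $N$,
\begin{equation}
Lz\le CN^{-1/2}W,\qquad L=-\frac{\partial_\theta^2}{2M}+V-\frac\Omega2-\nu\Omega+\frac\Delta4-\frac{\EJ|v|}{\Omega}.
\label{eq:kato}
\end{equation}

To construct a comparison function, let $f_\nu=|\tan(\theta/4)|^\nu e^{\EJ|\theta|/\Omega}$. It satisfies $vf_\nu'=(\nu\Omega+\EJ|v|/\Omega)f_\nu$ and $(\mu f_\nu)''\le C\mu f_\nu/|\theta|$. By Eq.~\eqref{eq:wkb}, $L(\chi_0f_\nu)\ge c\,\chi_0f_\nu$ for $N^{-1/2}\le|\theta|\le3\pi/2$. The function
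\begin{equation}
W_\nu(\theta)=\sum_l(\vartheta\chi_0f_\nu)(\theta-2\pi l)
\end{equation}
therefore obeys $LW_\nu\ge cW_\nu$ and $W_\nu\ge cN^{-\nu/2}W$ on $[N^{-1/2},2\pi-N^{-1/2}]$.

By the first bound in Eq.~\eqref{eq:Z}, there are $s_1,s_2\in[N^{-1/2},2N^{-1/2}]$ such that $z\le CN^{-1/4}$ at $s_1$ and at $2\pi-s_2$. At these points $W\ge cN^{1/4}$, so $z/W_\nu\le CN^{-\sigma}$. Suppose that $z/W_\nu$ has a positive maximum $t$ between them. There $z-tW_\nu$ has a maximum equal to zero, so $Lz\ge tLW_\nu\ge ctW_\nu$. Equation~\eqref{eq:kato} then gives $t\le CN^{-\sigma}$. Thus
\begin{equation}
z(\theta)\le CN^{-\sigma}W(\pi)\qquad\text{for }|\theta-\pi|\le2/N,
\label{eq:point}
\end{equation}
since $W$ varies by only a bounded factor on this window.

We also need the derivative. Take a cutoff $f$ supported in this window and equal to $1$ for $|\theta-\pi|\le1/N$, with $|f'|\le CN$. Pair $(H-\cE_\alpha)Z$ with $f^2Z$, integrate by parts, and use $V+h-\cE_\alpha\ge-C$. This gives
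\begin{equation}
\int\|\cD(fZ)\|^2d\theta\le\int f'^2z^2\,d\theta+CM\int f^2\big(z^2+N^{-1/2}zW\big)d\theta\le CN^{1-2\sigma}W(\pi)^2.
\label{eq:deriv}
\end{equation}
The root-mean-square of $\|\cD Z\|$ over $|\theta-\pi|\le1/N$ is therefore at most $CN^{1-\sigma}W(\pi)$.

\subsection{The current}

The current $I=M^{-1}\operatorname{Im}\langle\Psi(\theta)|\cD\Psi(\theta)\rangle$ is independent of $\theta$. The Hellmann--Feynman theorem gives $\partial\cE_\alpha/\partial\eta_j=\langle(\mathsf M^{-1}n)_j\rangle=2\pi I$. Average $I$ over $|\theta-\pi|\le1/N$. By Eqs.~\eqref{eq:point} and~\eqref{eq:deriv}, replacing $\Psi$ with $\Phi$ causes an error $O(N^{-\sigma}W(\pi)^2)$.

In this window $\Phi=\Phi_0+\Phi_1$, where the subscript is $l$, and $\cD\Phi=2M\Omega(\Phi_1-\Phi_0)+O(W)$. Also, $\chi_0(\theta)\chi_0(\theta-2\pi)=\chi_0(\pi)^2[1+O(1/N)]$. Hence
\begin{equation}
I=4\Omega\chi_0(\pi)^2\Big[\langle u(\pi)|u(-\pi)\rangle\sin2\pi\eta_j+O(N^{-\sigma})\Big].
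\end{equation}
Finally, $4\Omega\chi_0(\pi)^2=\epsilon(M)$. This proves Theorem~\ref{thm:main}. \qed

\subsection{The Ramsey envelope}

Let $a_j=A_{1j}-A_{0j}$, which is $O(\eps)$ by Lemma~\ref{lem:transport}. Put $R(\eta)=\cE_1-\cE_0+\sum_ja_j\cos2\pi\eta_j$. By Theorem~\ref{thm:main}, every partial derivative of $R$ is $O(N^{-\sigma}\eps)$. The Poincar\'e inequality on the torus gives $\operatorname{Var}R\le CN^{1-2\sigma}\eps^2$. For $t\le C/(\sqrt N\eps)$, replacing $R$ with its mean therefore changes the envelope by $O(N^{-\sigma})$. What remains is $\prod_jJ_0(a_jt)=\exp[-t^2\sum_ja_j^2/4+O(1/N)]$. This proves the Corollary. \qed

\section{Proof of Theorem~\ref{thm:closed}}
\label{app:closed}

We use units with $\op=1$, so that $\EL=g$ and $m\equiv1/(8\EC)=g/\rho$. For $\mathsf B_{kl}=\mb$, all components of $b$ are equal. Only the collective coordinate $Y=\sum_{k\ne j}(\theta_k+b_k\theta)$ enters Eq.~\eqref{eq:transport}, and the other modes stay in their ground state. The operator $\cD$ becomes $\partial_\theta$ at fixed $Y$.

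As $N\to\infty$, we have $\sum_kb_k\to\beta\equiv1-\rho$ and $M-\mA\to g\beta$. Thus $\epsilon(M)/\eps\to e^{-4g\beta}$, and
\begin{equation}
\hl(\theta)\to-\frac{\partial_Y^2}{2m}+\frac g2(Y-\beta\theta)^2-\EJ\cos(Y+\rho\theta-\pe).
\end{equation}
The solution of Eq.~\eqref{eq:transport} is continuous in these coefficients, by Duhamel's formula and Lemma~\ref{lem:transport}. We may therefore work with the limiting equation, in which $\hl(0)=H_\mathrm{f}$.

Let $\theta=4\arctan e^\tau$ for $\tau\le0$, so that $\ddot\theta=\sin\theta$, $\dot\theta(0)=2$ and $\int_{-\infty}^0\dot\theta^2d\tau=4$. The equation reads $\partial_\tau u=-(\hl-e_\alpha)u$. Define
\begin{equation}
\Theta=\theta-\sin\theta,\qquad D(\tau)=\sqrt\rho\int_{-\infty}^\tau\sinh[\sqrt\rho\,(\tau-\tau')]\,\Theta(\tau')\,d\tau'.
\label{eq:D}
\end{equation}
Then $\ddot D-\rho D=\rho\Theta$, and $D$ is positive and increasing. From $\Theta\le\theta^3/6\le\frac{32}3e^{3\tau}$ we obtain
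\begin{equation}
D(\tau)\le\frac{32\rho}{3(9-\rho)}\,e^{3\tau}\le\tfrac43\rho\,e^{3\tau}.
\label{eq:Dbound}
\end{equation}

The function $q=-D-\rho\theta$ solves the classical equation $m\ddot q=g(q-\beta\theta)$. We move to the frame that follows it, an imaginary-time version of the Kramers--Henneberger transformation~\cite{henneberger}:
\begin{equation}
u=e^{-m\dot qX-s}f(X,\tau),\qquad X=Y-q,\qquad s(\tau)=\tfrac12\int_{-\infty}^\tau\big[m\dot q^2+g(D+\theta)^2\big]d\tau'.
\end{equation}
Substitution removes all driving terms except the one inside the cosine:
\begin{equation}
\partial_\tau f=-(H_\mathrm{f}-e_\alpha+V_1)f,\qquad V_1=\EJ[\cos(X-\pe)-\cos(X-D-\pe)].
\end{equation}
The solution with $f-\psi_\alpha=O(e^{3\tau})$ has Gaussian decay in $X$ and yields the required $u=\psi_\alpha+O(\theta)$.

Since $|V_1|\le\EJ D$ and $e_\alpha-e_0<1$, Duhamel's formula gives, for $\tau\le0$,
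\begin{equation}
\|f(\tau)-\psi_\alpha\|\le\EJ\int_{-\infty}^\tau e^{-\tau'}D(\tau')\big(1+\|f(\tau')-\psi_\alpha\|\big)d\tau'.
\end{equation}
Gr\"onwall's inequality and Eq.~\eqref{eq:Dbound} then give $\|f(0)-\psi_\alpha\|\le e^{2\rho\EJ/3}-1$. The branch with $\theta<0$ is obtained by reversing the signs of $q$ and $D$, and it obeys the same bound.

The overlap in Eq.~\eqref{eq:A} is taken at a fixed value of $\sum_{k\ne j}\theta_k=Y-\beta\theta$. At $\theta=\pm\pi$, we have $X=\sum_{k\ne j}\theta_k\pm(\pi+D_0)$ with $D_0=D(0)$. The two exponential prefactors multiply to a constant. This gives Eq.~\eqref{eq:closed}, with $|r_\alpha|\le e^{4\rho\EJ/3}-1$ and
\begin{equation}
a=2\pi+2D_0,\qquad \Lambda=-4g\beta-m\dot q(0)\,a-2s(0).
\label{eq:Lam1}
\end{equation}

It remains to simplify $\Lambda$. All the following integrals run over $\tau<0$. The equation for $D$ and integration by parts give
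\begin{align}
-m\dot q(0)&=m\dot D_0+2g,\qquad m\dot D_0=g\!\int(D+\Theta),\qquad \int\Theta=\int\theta-2,\\
2s(0)&=mD_0\dot D_0+g\!\int D\Theta+4gD_0+4g\rho+g\!\int\theta^2.
\end{align}
We also use $\int\theta(2\pi-\theta)\,d\tau=2\int_0^\pi t(\pi-t)\,dt/\sin t=14\zeta(3)$. Collecting terms,
\begin{equation}
\Lambda=\kappa g+g\int_{-\infty}^0\big[(D_0-D)\Theta+(2\pi+D_0)D\big]d\tau.
\label{eq:Lam2}
\end{equation}
The integrand is nonnegative. We have $\int\Theta=4G-2<1.67$, where $G$ is Catalan's constant, as well as $D_0\le4\rho/3$ and $\int D\le4\rho/9$. The integral is therefore below $6\rho$, which proves Eq.~\eqref{eq:bounds}. \qed

For the check in Sec.~\ref{sec:theory}, $\rho=1$ gives $D=4e^\tau-\theta$ and $q=-4e^\tau$. Equation~\eqref{eq:Lam1} yields $a=8$ and $\Lambda=32g-16g=16g$. The oscillator overlaps are $O_0(8)=e^{-16g}$ and $O_1(8)=(1-32g)e^{-16g}$.

\section{Ground capacitance}
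\label{app:ground}

Equation~\eqref{eq:transport} is an imaginary-time evolution with $\theta(\tau)$ prescribed. For large $N$, the ratio $\epsilon(M)/\eps$ supplies the additional kinetic action $(M-\mA)\int\dot\theta^2d\tau/2$. Thus $A_{\alpha j}/\eps$ is a Euclidean path integral over everything except junction $j$, now along the whole instanton from $0$ to $2\pi$. We again set $\op=1$.

Integrate out the islands at a fixed history $\varphi(\tau)$ of the total array phase. This Gaussian integral gives $(g/2)\int(\varphi-\theta)^2d\tau$ plus a quadratic form in $\dot\varphi$ and $\dot\theta$. Its $\dot\varphi^2$ part belongs to the qubit capacitance.

Write $\theta=2\pi\,\mathrm{step}(\tau)+\delta\theta$. The step produces the overlap $O_\alpha(2\pi)$. Since $\delta\theta$ is odd in $\tau$, both $\int\varphi\,\delta\theta\,d\tau$ and the $\dot\varphi\dot\theta$ term vanish if $\varphi$ is constant during the slip. They contribute only through the motion of $\varphi$, at order $\rho$, as in Appendix~\ref{app:closed}. Dropping them leaves the action
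\begin{equation}
\frac g2\int\theta(\theta-2\pi)\,d\tau+\frac12\int\frac{d\omega}{2\pi}\,[K_j(\omega)-g]\,|\theta_\omega|^2,\qquad
|\theta_\omega|^2=\frac{4\pi^2}{\omega^2\cosh^2(\pi\omega/2)}.
\label{eq:action}
\end{equation}
Here $K_j$ is the stiffness of the linear network against a phase jump at junction $j$, with $\varphi$ held fixed. Kernels of this kind appear in the theory of rings~\cite{rastelli,svetogorov}. The first term equals $-14\zeta(3)g$.

In the continuum limit, $K_j=g(1+\omega^2)\,k$ with
\begin{equation}
k=\min_\phi\Big\{\int_{-1/2}^{1/2}\big(\phi'^2+q^2\phi^2\big)dy'+pq^2\phi(\tfrac12)^2\Big\}.
\label{eq:var}
\end{equation}
The minimum is over profiles with a unit jump at $y$ and $\phi(-\frac12)=\phi(\frac12)$, and $\phi'$ excludes the jump. The minimizer obeys $\phi''=q^2\phi$, has $\phi'$ continuous across the jump, and satisfies $\phi'(-\frac12)-\phi'(\frac12)=pq^2\phi(\frac12)$. The minimum value is $k=|\phi'(y)|$. Solving separately for the even and odd parts gives, with $l=\frac12-|y|$,
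\begin{equation}
k=\frac q2\left[\frac{\cosh(qy)\cosh(ql)}{\sinh(q/2)}+\sinh(q|y|)\,\frac{2\sinh(ql)+pq\cosh(ql)}{2\sinh(q/2)+pq\cosh(q/2)}\right],
\end{equation}
which simplifies to Eq.~\eqref{eq:k}.

Now write $K_j-g=g\omega^2+g(1+\omega^2)(k-1)$ in Eq.~\eqref{eq:action}. The first part contributes $4g$ and the second contributes $S(y)$. This gives Eqs.~\eqref{eq:Ag} and~\eqref{eq:S}. The Cauchy--Schwarz inequality applied to Eq.~\eqref{eq:var} gives $k\ge1$. A linear trial profile with optimal offset gives $k\le1+q^2[\frac1{12}+py^2/(1+p)]$. These two bounds yield Eq.~\eqref{eq:Sbound}.

\end{document}
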